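\documentclass[twoside,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{assump}[subsubsection]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathcal{L}}
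\newcommand{\sO}{\mathcal{O}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}

\title[Smooth proper embeddings of twisted stable maps]
{Embedding the Space of Twisted Stable Maps in a Smooth Proper
Deligne-Mumford Stack without New Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\X$ be a tame proper quotient stack with projective coarse moduli space over a noetherian local ring. We show that the stack $\K_{g,n}(\X,d)$ of twisted stable maps, whenever it is tame, is a closed substack of a smooth proper Deligne-Mumford stack with projective coarse moduli space, all of whose stabilizers are subgroups of stabilizers of $\K_{g,n}(\X,d)$. The base may have positive or mixed characteristic. The same holds for every tame projective Deligne-Mumford stack. No resolution of singularities is used.
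\end{abstract}
\maketitle

\section{Introduction}

We work over a noetherian local ring $R$, with residue field $k$ of characteristic $p\geq 0$. A stack is called \emph{tame} if it is Deligne-Mumford and the order of the stabilizer of each geometric point is invertible at that point. We study the stack $\K_{g,n}(\X,d)$ of twisted stable maps of \cite{AV} for the following targets.

\begin{assump}\label{target}
The stack $\X$ is tame and proper over $R$, and is the quotient of a quasi-projective scheme by a linear algebraic group. Its coarse moduli space $X$ is projective, and degrees are measured with a fixed ample line bundle on $X$.
\end{assump}

Abramovich, Graber, Olsson and Tseng embed each component of $\K_{g,n}(\X,d)$ in a smooth quotient stack (\cite{AGOT}, Theorem 1.0.2). Olsson and Webb extend this to weighted markings (\cite{OW}, Theorem 8.2). In these results the ambient stack need not be proper, and its stabilizers away from $\K_{g,n}(\X,d)$ are not controlled. Our main result addresses both points.

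\begin{theorem}\label{main}
Let $\X$ satisfy Assumption \ref{target}, and suppose that $\K=\K_{g,n}(\X,d)$ is tame. This is automatic if $p=0$ or $p>\max(d,2g+1)$. Then there is a closed immersion $\K\to\Y=[F/GL_r]$, with $F$ smooth and quasi-projective over $R$, such that
\begin{enumerate}
\item[{\rm (i)}] $\Y$ is a smooth proper tame Deligne-Mumford stack with projective coarse moduli space;
\item[{\rm (ii)}] every stabilizer of $\Y$ is isomorphic to a subgroup of a stabilizer of $\K$.
\end{enumerate}
\end{theorem}

An immersion preserves stabilizers, so the class of groups in (ii) is the smallest possible one that is closed under subgroups. Some condition on $p$ is needed, since $\K$ can fail to be Deligne-Mumford when $d\geq p$ (Remark \ref{insep}).

Call a stack \emph{projective} if it is a proper quotient stack with finite diagonal and projective coarse moduli space. We deduce Theorem \ref{main} from a general statement.

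\begin{theorem}\label{general}
Every tame projective stack $\Z$ over $R$ is a closed substack of a smooth tame projective stack $\Y$ over $R$, each of whose stabilizers is isomorphic to a subgroup of a stabilizer of $\Z$.
\end{theorem}

The closest earlier result is due to Kresch (\cite{Kr}, Theorem 5.3). Over a field of characteristic $0$ he embeds a projective stack in a smooth projective one, using Kirwan's partial desingularization \cite{Ki}; see also \cite{FL}. Combined with \cite{AGOT}, this gives Theorem \ref{main}(i) over such a field. Over a noetherian ring, Bragg, Olsson and Webb \cite{BOW} obtain an immersion into the tame locus of a GIT quotient stack, which is not proper in general. To our knowledge, (i) is new in positive and mixed characteristic, and (ii) is new even over $\mathbb{C}$.

\begin{corollary}\label{extend}
In Theorem \ref{main}, suppose given finitely many vector bundles on $\K$, and finitely many morphisms from $\K$ to smooth tame projective stacks. Then $\Y$ can be chosen so that all of them extend to $\Y$.
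\end{corollary}

\begin{corollary}\label{base}
Theorems \ref{main} and \ref{general} hold Zariski locally on any noetherian base scheme.
\end{corollary}

The outline of the proof goes back to Godeaux and Serre \cite{Se1}. We embed $\Z$ in a GIT quotient whose bad locus has small dimension, and cut that locus away by hypersurfaces containing $\Z$. If $p$ is small compared with the orders of the stabilizers of $\Z$, however, the points with wild stabilizer form too large a set to be cut away. The main step removes them by a finite cover which contains $\Z$ and has the same tangent representations. As in the work of Kresch and Vistoli \cite{KV}, the cover is built from zero loci in projective bundles. The bundles come from a virtual representation which vanishes on tame groups and detects every wild group scheme.

Section \ref{pf} proves Theorem \ref{general}. Section \ref{maps} deduces the other statements. Section \ref{hyp} discusses the hypotheses and the case we leave open.

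\section{Proof of \ref{general}}\label{pf}

\subsection{}\label{conv}
A stack $\U$ is \emph{quasi-projective} if it is of finite type over $R$, has finite diagonal and quasi-projective coarse moduli space, and carries a vector bundle on which all stabilizers act faithfully. Thus projective means quasi-projective and proper. We write $\pi:\U\to U$ for the coarse moduli space, and use roman letters in the same way for other stacks. Dimensions of subsets of $\U_k$ are computed in $U_k$, and $\dim x$ is the dimension of the closure of a point $x$. The empty set has negative dimension. Projective bundles parametrize lines.

Geometric points have values in an algebraically closed field $\Omega$. The order $|K|$ of a finite group scheme $K$ is $\dim\sO(K)$. A point, or a finite group scheme, is \emph{tame} if the relevant order is invertible in $\Omega$, and \emph{wild} otherwise. We use the following facts about a quasi-projective stack $\U$.

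\begin{enumerate}
\item[(a)] The order of the stabilizer is upper semicontinuous, and the tame points form an open Deligne-Mumford substack. \'Etale locally on $U$ near a tame point with stabilizer $H$, the stack is a quotient by $H$. Over the tame locus, $\pi_*$ is exact and commutes with base change (\cite{AV}, Sections 2.2 and 2.3).

\item[(b)] There is a finite locally free surjection from a quasi-projective scheme to $\U$, and every coherent sheaf on $\U$ is a quotient of a vector bundle (\cite{KV}; \cite{DHM}, Corollary 4.5; see \cite{OO}, Theorem 2.6). We may take the degree of the cover to be constant. The frame bundle of a faithful vector bundle is affine over $U$, since it has a finite flat cover which is.

\item[(c)] Open substacks of $\U$, stacks finite over $\U$, and projective bundles over $\U$ are quasi-projective. For a projective bundle, taking norms from the cover in (b) shows that a power of $\sO(1)$ descends to the coarse space. Its relative ampleness can be checked on that cover.
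\end{enumerate}

\begin{lemma}\label{finite}
A finite morphism $h:\Z\to\Y$ of projective stacks factors through a closed immersion into a projective bundle over $\Y$.
\end{lemma}
\begin{proof}
A surjection $\V^\vee\to h_*\sO_\Z$ from a vector bundle embeds $\Z$ in the total space of $\V$. As $\Z$ is proper, it is closed in $\proj(\V\oplus\sO)$.
\end{proof}

The next lemma supplies invariant sections at wild points.

\begin{lemma}\label{sections}
Let $\W$ be a vector bundle on a quasi-projective stack $\U$, and $u$ a geometric point with stabilizer $K$. If the fiber $\W_u$ is a projective $K$-module, then the values at $u$ of the local sections of $\pi_*\W$ span $\W_u^K$.
\end{lemma}
\begin{proof}
We may assume that $U$ is affine. Let $v:S\to\U$ be a cover as in (b), so $S$ is affine, and put $\cR=v_*\sO_S$. Then $\cR^\vee\otimes\W=v_*\mathcal{M}$ for a coherent sheaf $\mathcal{M}$ on $S$. The morphism $BK\to\U\otimes_R\Omega$ is a closed immersion. Hence
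\[
\Gamma(S,\mathcal{M})\otimes_R\Omega\longrightarrow
\Gamma(S\times_\U BK,\mathcal{M})=(\cR^\vee\otimes\W)_u^K
\]
is surjective. The surjection $\cR^\vee\otimes\W\to\W$, dual to the unit of $\cR$, splits $K$-equivariantly at $u$ because $\W_u$ is projective.
\end{proof}

Let $\tau$ be a virtual representation of a tame group $H$. We write $\mu_\rho(\tau)$ for the multiplicity of an irreducible representation $\rho$, and $\mu_1(\tau)$ for that of the trivial one. Put
\[
\delta(\tau)=\max_\rho\big(\mu_1(\tau)-\mu_\rho(\tau)\big)\geq0.
\]
For an actual representation $W$ we have
\begin{equation}\label{sub}
\delta(\tau+W)\leq\delta(\tau)+\mu_1(W).
\end{equation}
If $\U=[F/GL_r]$ is smooth, $T_\U=[T_F]-[\mathfrak{gl}_r]$ denotes the class of its tangent complex over $R$. At a tame point it gives the tangent representation.

For the rest of this section we fix a nonempty tame projective stack $\Z$. Let $e$ be the largest dimension of a tangent space of $\Z_k$. In particular $\dim\Z_k\leq e$.

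\subsection{An ambient stack with small boundary}

\begin{proposition}\label{git}
There exist a smooth quasi-projective stack $\U$ containing $\Z$ as a closed substack, a finite morphism from $U$ to an open subscheme $Q^\circ$ of a projective $R$-scheme $Q$, and an integer $c\geq0$, such that
\begin{enumerate}
\item[{\rm (i)}] $\dim(Q_k\setminus Q^\circ_k)<c$;
\item[{\rm (ii)}] $\delta(T_\U|_H)\leq c$ for every tame subgroup $H$ of the stabilizer of a geometric point of $\U_k$;
\item[{\rm (iii)}] $\mu_\rho(T_{\U,z})\geq c+2e$ for every geometric point $z$ of $\Z_k$ and every $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Z=[F/G]$ with $G=GL_r$ and $F$ affine over $Z$. Embed $Z$ in $\proj^l_R$, with coordinates $z_0,\dots,z_l$. For large $j$ there are finitely many $s\in\Gamma(F,\sO(j))$ such that, for each $i$, the functions $s/z_i^j$ generate the coordinate ring of the affine scheme $F_{z_i}$. These sections lie in the image of an equivariant map from a representation $M$ of $G_\ZZ$ on a finite free $\ZZ$-module (\cite{Se2}, Propositions 2 and 3). Put $V_0=(M\oplus\ZZ^{l+1})^\vee$, and send the invariant basis vectors $y_i$ of $\ZZ^{l+1}$ to $z_i^j$. We obtain an equivariant closed immersion of $F$ into the open subset $\bigcup_i\{y_i\neq0\}$ of $\proj(V_0)_R$.

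Let $m$ bound the orders of the stabilizers of $\Z$, and put $\epsilon=1/(5m)$ and $m'=10m$. Let $V_D$ be the module of integral polynomials of degree at most $D$ on $r\times r$ matrices, with $G$ acting by left translation. Put $v=\rk V_D$. We claim that for $D$ large, and every $\Omega\supset k$, the following hold.
\begin{enumerate}
\item If $K\subset G_\Omega$ is a subgroup scheme which is infinite or has order greater than $m'$, then every eigenspace of $K$ in $V_D\otimes\Omega$ has dimension at most $\epsilon v$.
\item If $H\subset G_\Omega$ is tame of order at most $m'$, then for every character $\chi$ and every $\rho$,
\[
\big|\mu_\rho(V_D\otimes\chi)-v\dim\rho/|H|\big|\leq\epsilon v.
\]
\end{enumerate}

For (1), let $L$ be the function field of $K\backslash G_\Omega$, so that $[\Omega(G):L]>m'$. The $L$-span of $V_j$ in $\Omega(G)$ grows strictly with $j$ until it is a ring, and then it is all of $\Omega(G)$. So $V_{m'}$ contains $m'$ elements linearly independent over $L$. The ratio of two nonzero elements of an eigenspace $V'$ lies in $L$. Multiplication by our $m'$ elements therefore embeds $(V')^{\oplus m'}$ in $V_{D+m'}\otimes\Omega$. As $\rk V_{D+m'}/\rk V_D\to1$, we get (1).

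For (2), let $h\in H$ be nontrivial. The generating series of the (Brauer) character of $V_D$ at $h$ is $(1-t)^{-1}\prod_{i=1}^r(1-\zeta_it)^{-r}$, where the $\zeta_i$ are roots of unity, not all $1$. Its poles have order at most $r^2$, so its coefficients are $O(D^{r^2-1})=o(v)$. Only finitely many tuples $(\zeta_i)$ occur, and (2) follows.

Fix such a $D$. Let $V=V_0\oplus V_D^{\oplus a}$ with $a$ large. We apply geometric invariant theory over $\ZZ$ to $\proj(V)$ (\cite{Ses}; \cite{Al}, Theorem 8.3.2 and Section 9). The quotient of the semistable locus is projective. The stable locus is the inverse image of an open subset of the quotient, and its stack quotient has finite diagonal, with this open subset as coarse space. Every other geometric point of the quotient is the image of a point with infinite stabilizer.

Let $Q$ be the base change of the quotient to $R$. Let $\U$ be the base change of the stack of stable points with stabilizer of order at most $m'$, and let $Q^\circ$ be its image. The map $U\to Q^\circ$ is proper and quasi-finite, hence finite. The orbits of geometric points of $F_{z_i}$ have finite stabilizers and are closed in $\{y_i\neq0\}$, so they are stable. Thus $\Z$ is a substack of $\U$, closed because it is proper.

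Below, $O(1)$ is a quantity bounded independently of $a$ and of the point. By (1), a geometric point of $Q_k\setminus Q_k^\circ$ comes from a vector whose $a$ components in $V_D\otimes\Omega$ span a space of dimension at most $\epsilon v$. Hence
\[
\dim(Q_k\setminus Q_k^\circ)\leq\epsilon av+O(1).
\]
We have $T_\U=V\otimes\sO(1)-1-\mathfrak{gl}_r$. So (2) gives
\[
\delta(T_\U|_H)\leq2\epsilon av+O(1),\qquad
\mu_\rho(T_{\U,z})\geq4\epsilon av-O(1).
\]
Take $c=\lceil3\epsilon av\rceil$.
\end{proof}

\subsection{Detecting wild stabilizers}
In this subsection $p>0$. Let $K$ be a finite group scheme over $\Omega\supset k$. Write $K=K^0\rtimes\Gamma$, with $K^0$ connected and $\Gamma=K(\Omega)$. Let $\Gamma_{p'}$ be the set of elements of order prime to $p$. Let $\beta$ be the Brauer character of $\Gamma$ on $\sO(K/\Gamma)$, that is, on $\sO(K^0)$ with the conjugation action.

We use the following observation twice. Let $Y\to Y'$ be a flat equivariant morphism of finite local $\Omega$-schemes. Suppose that the closed point of $Y'$ is fixed, and let $Y_0$ be the fiber over it. Filtering by the powers of the maximal ideal of $Y'$ gives, in the Grothendieck ring of representations,
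\begin{equation}\label{mult}
[\sO(Y)]=[\sO(Y_0)]\cdot[\sO(Y')].
\end{equation}

\begin{lemma}\label{nu}
The character $\beta$ has no zeros. If $K$ is wild, then
\[
\nu(K):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma_{p'}}\frac1{\beta(\gamma)}\neq1.
\]
\end{lemma}
\begin{proof}
Filter $K^0$ by its Frobenius kernels. The subquotients have height one. So the associated graded ring of the coordinate ring of each is the symmetric algebra on its cotangent space, modulo $p$-th powers of linear forms. Let $\omega$ be the direct sum of these cotangent spaces. Then $|K^0|=p^{\dim\omega}$, and \eqref{mult} gives
\[
\beta(\gamma)=\prod_i(1+\zeta_i+\dots+\zeta_i^{p-1}),
\]
where the $\zeta_i$ lift the eigenvalues of $\gamma$ on $\omega$. A factor equals $p$ if $\zeta_i=1$, and is a cyclotomic unit otherwise. Let $\Delta$ be the kernel of the action of $\Gamma$ on $\omega$. In the ring of algebraic integers we get
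\[
|K|\,\nu(K)=\sum_{\gamma\in\Gamma_{p'}}\frac{|K^0|}{\beta(\gamma)}
\equiv\#\Delta_{p'}\pmod p.
\]
A Sylow $p$-subgroup $\Lambda$ of $\Delta$ acts on $\Delta_{p'}$ by conjugation. The centralizer of $\Lambda$ in $\Delta$ is the product of the center of $\Lambda$ with a group of order prime to $p$, and this last group is the fixed set of the action. So $\#\Delta_{p'}$ is prime to $p$. If $\nu(K)=1$, then $|K|$ is prime to $p$.
\end{proof}

\begin{lemma}\label{virtual}
On a quasi-projective stack $\U$ there are vector bundles $\E_+,\E_-$ of constant rank, and there is an integer $b>0$, such that for every geometric point $u$ of $\U_k$, with stabilizer $K$:
\begin{enumerate}
\item[{\rm (i)}] $\E_{+,u}$ and $\E_{-,u}$ are projective $K$-modules;
\item[{\rm (ii)}] $\E_{+,u}\simeq\E_{-,u}\oplus\Omega^{b}$ as representations of any tame subgroup of $K$;
\item[{\rm (iii)}] $\dim\E_{+,u}^K-\dim\E_{-,u}^K=b\,\nu(K)$.
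\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ bound the orders of the stabilizers of $\U$. Let $\cR$ be the algebra of a cover as in \ref{conv}(b), and put $\E=\cR^{\oplus m}$ and $r=\rk\E$. Since $K$ acts freely on $\Spec\cR_u$, the projective module $\sO(K)$ is a quotient, hence a summand, of $\cR_u$. So $K$ is a subgroup of $G=GL(\E_u)$. A basis of $\sO(K)^\Gamma$ gives a vector $w\in\E_u$ whose stabilizer in $K$ is exactly $\Gamma$.

Choose $q=p^s\geq m$ congruent to $1$ modulo every positive integer at most $m$ and prime to $p$. Then $K^0$ lies in the $s$-th Frobenius kernel $G_s$.

\emph{A projective module.} Let $\St_q$ be the Weyl module of $GL_{r,\ZZ}$ with highest weight $(q-1)(r-1,\dots,1,0)$. In characteristic $p$ this is the Steinberg module. It is projective over $G_s$, and $\St_{q^2}=\St_q\otimes\St_q^{(s)}$, where $(s)$ is the Frobenius twist (\cite{Ja}, II.3.17--3.19 and II.10.2).

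We check that $\St_q$ is free over any $p$-subgroup $\Lambda\subset G(\Omega)$ of order at most $q$. Put $\Lambda$ in upper triangular form, and conjugate by a one-parameter subgroup contracting the unipotent upper triangular matrices to the identity. The flat limit $\Lambda_0$ is an infinitesimal unipotent group of order $|\Lambda|$. It lies in $G_s$, so $\St_q$ is free over it. By semicontinuity,
\[
\dim\St_q^\Lambda\leq\dim\St_q^{\Lambda_0}=\dim\St_q/|\Lambda|.
\]
A $\Lambda$-module embeds in a free module whose rank is the dimension of its invariants. So $\St_q$ is free over $\Lambda$.

It follows that $\St_q$ and $\St_q^{(s)}$ are projective over $\Gamma$. Hence the functor
\[
M\mapsto(\St_{q^2}\otimes M)^K=\big((\St_q\otimes M)^{K^0}\otimes\St_q^{(s)}\big)^\Gamma
\]
is exact, and $\St_{q^2}$ is projective over $K$. Let $\cS$ be the vector bundle on $\U$ associated with $\E$ and $\St_{q^2}$.

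\emph{An induced class.} Let $\theta\in K^0(\U)$ be the polynomial in the exterior powers of $\E^\vee$ given by the symmetric function $\prod_i(1+t_i+\dots+t_i^{q-1})$. This is Bott's cannibalistic class. As in \cite{PR}, its fiber $\theta_u$ is the class of the symmetric algebra on $\E_u^\vee$ modulo $q$-th powers of linear forms.

Let $Y$ be the fiber through $w$ of the Frobenius morphism $\E_u\to\E_u^{(s)}$. It is stable under $K$, and the filtration by degree gives $[\sO(Y)]=\theta_u$. The group $K^0$ acts freely on $Y$, and the orbit of $w$ is $K/\Gamma$. Applying \eqref{mult} to $Y\to Y/K^0$, we find
\[
\theta_u=[\sO(K/\Gamma)]\cdot\theta'
\]
for the class $\theta'$ of some $K$-module.

\emph{The bundles.} The character of $\St_{q^2}$ is $\prod_{i<j}(t_i^{q^2}-t_j^{q^2})/(t_i-t_j)$. Every $\gamma\in\Gamma_{p'}$ satisfies $\gamma^q=\gamma$. So the Brauer character of $\xi=[\cS]\theta$ at $\gamma$ is $q^i$ for some $0\leq i\leq r^2$. Write
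\[
\prod_{i=0}^{r^2}(q^i-t)=b-t\,\varphi(t),\qquad\varphi\in\ZZ[t].
\]
Then $\xi\varphi(\xi)$ has constant Brauer character $b$. Express $\theta\varphi(\xi)$ as a difference $[\V_+]-[\V_-]$ of vector bundles of constant rank, and put $\E_\pm=\cS\otimes\V_\pm$. This gives (i) and (ii).

The number $\dim(\cS_u\otimes M)^K$ depends only on the class of $M$. Frobenius reciprocity gives $(M\otimes\sO(K/\Gamma))^K=M^\Gamma$. So the left side of (iii) is the virtual dimension of the $\Gamma$-invariants of $[\cS_u]\,\theta'\varphi(\xi_u)$. This is a virtual projective $\Gamma$-module with Brauer character $b/\beta$. The dimension of its invariants is therefore $|\Gamma|^{-1}\sum_{\gamma\in\Gamma_{p'}}b/\beta(\gamma)$.
\end{proof}

\subsection{Tame covers}
We now remove the wild points. The order of the choices matters. We first pass to a cover of a projective bundle, and only then choose equations. In this way transversality is needed only at tame points.

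\begin{proposition}\label{cover}
Suppose that $k$ is infinite and $p>0$. Let $\U$ be a smooth quasi-projective stack containing $\Z$ as a closed substack. Assume that $\mu_\rho(T_{\U,z})\geq2e$ for all geometric points $z$ of $\Z_k$ and all $\rho$.

Then there are a finite morphism $\U'\to\U$, a lifting $\Z\subset\U'$, and a closed subset $\N\subset\U'_k$ disjoint from $\Z$, with the following properties. Here $\tau$ is the pullback of $T_\U$.
\begin{enumerate}
\item[{\rm (i)}] Every point of $\U'_k$ is tame.
\item[{\rm (ii)}] At each point $x$ of $\U'_k\setminus\N$, the stack $\U'$ is smooth over $R$ and $T_{\U',x}=\tau_x$.
\item[{\rm (iii)}] Each point $x$ of $\N$ satisfies $\dim x<\delta(\tau_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\U_k$ has no wild points, take $\U'=\U$ and $\N=\emptyset$. Otherwise let $N$ be the largest order of a wild stabilizer on $\U_k$. Let $\mathcal{T}\subset\U_k$ be the reduced closed substack of wild points with stabilizer of order $N$.

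Take $\E_\pm$ and $b$ from Lemma \ref{virtual}. The functions $u\mapsto\dim\E_{\pm,u}^K$, with $K$ the stabilizer of $u$, are lower semicontinuous by Lemma \ref{sections}. They are upper semicontinuous on $\mathcal{T}$, where the inertia is flat. So they are locally constant on $\mathcal{T}$. By Lemma \ref{nu}, $\mathcal{T}$ is the disjoint union of the closed subsets $\{\nu<1\}$ and $\{\nu>1\}$. We argue by induction on $N$ and, for fixed $N$, on how many of these two subsets are nonempty.

\emph{Step 1: a projective bundle.} Let $\mathcal{T}_0$ be one of the two subsets which is nonempty. Put
\[
(\A,\A')=\begin{cases}
(\E_+,\ \E_-\oplus\sO^b)&\text{if }\mathcal{T}_0=\{\nu<1\},\\
(\E_-\oplus\sO^b,\ \E_+)&\text{if }\mathcal{T}_0=\{\nu>1\}.
\end{cases}
\]
The fibers of $\A$ and $\A'$ on $\U_k$ are isomorphic over tame subgroups, whereas $\dim\A_u^K<\dim(\A'_u)^K$ for $u\in\mathcal{T}_0$. Set
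\[
a=\dim U_k+1,\qquad t=\dim U_k+a\rk\A,
\]
\[
\V=\A^{\oplus a}\oplus\sO^{t+1},\qquad\W=(\A')^{\oplus a}\oplus\sO^{t}.
\]
Let $\cP=\proj(\V)$, and embed $\Z$ in $\cP$ using one of the last $t+1$ summands. Let $\D_1=\proj(\A^{\oplus a})_k$. Let $\D_2$ be the closed set of points over $\mathcal{T}_0$ with stabilizer of order $N$. Put $\cP^\circ=\cP\setminus(\D_1\cup\D_2)$. It contains $\Z$.

On $\cP_k\setminus\D_1$ the stabilizers act trivially on $\sO(1)$. So a point of $\D_2\setminus\D_1$ over $u$ lies in $\proj(\V_u^K)$. This gives
\begin{equation}\label{dims}
\dim\D_1<t,\qquad
\dim(\D_2\setminus\D_1)\leq\dim U_k+a\dim\A_u^K+t<\dim\W_u^K,
\end{equation}
where the second estimate is read over each connected component of $\mathcal{T}_0$. It also shows that
\begin{equation}\label{tangent}
T_\cP=T_\U+\V-1=T_\U+\W
\end{equation}
on tame subgroups of stabilizers of $\cP^\circ_k$.

\emph{Step 2: the cover and the linear system.} Stabilizers of $\cP$ are subgroups of stabilizers of $\U$, and we have removed $\D_2$. By this and \eqref{tangent}, the induction hypothesis applies to $\Z\subset\cP^\circ$. It gives a finite morphism $\tP^\circ\to\cP^\circ$, a lifting of $\Z$, and a closed subset $\widetilde\N\subset\tP^\circ_k$. By Zariski's main theorem (\cite{LMB}, Th\'eor\`eme 16.5), there is a finite morphism $\tP\to\cP$ whose restriction over $\cP^\circ$ is $\tP^\circ$. We denote pullbacks of $T_\U$ by $\tau$.

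Let $\mathcal{I}$ be the ideal of $\Z$ in $\tP$, and let $\sL$ be a very ample line bundle on the coarse space $\widetilde P$. Choose finitely many sections generating $\pi_*(\mathcal{I}\W)\otimes\sL^{j}$ for some $j$. Multiply them by all monomials of degree $2a$ in the coordinates of an embedding given by $\sL$. From now on $\W$ stands for $\W\otimes\sL^{j+2a}$; this does not change its fibers as representations.

Let $\Sigma$ be the affine space over $k$ of linear combinations of the resulting sections of $\mathcal{I}\W$. Its elements realize arbitrary first order jets of $\pi_*(\mathcal{I}\W)$ at any $a$ distinct geometric points of $\widetilde P_k$. By \ref{conv}(a), at a point $x$ of $\tP^\circ_k$ with stabilizer $H$ this has the following consequences.
\begin{itemize}
\item If $x\notin\Z$, the value $\sigma(x)$ can be any element of $\W_x^H$. The values at $a$ distinct such points are independent.
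\item If $x\notin\Z\cup\widetilde\N$ and $\sigma(x)=0$, then $d\sigma_x$ can be any element of $\operatorname{Hom}_H(T_x,\W_x)$. Here $T_x=\tau_x+\W_x$ is the tangent representation.
\item If $x\in\Z$, then $d\sigma_x$ can be any element of $\operatorname{Hom}_H(T_x/T_x\Z_k,\W_x)$.
\end{itemize}

\emph{Step 3: dimension counts.} Suppose that a closed condition on $(x,\sigma)$ has codimension at least $\kappa$ in $\Sigma$ for each point $x$ of a variety $S$. Then for general $\sigma$ it holds on a subset of $S$ of dimension at most $\dim S-\kappa$. We apply this four times.

Stratify $\tP^\circ_k$ by finitely many irreducible locally closed sets, compatibly with $\Z_k$ and $\widetilde\N$, so that $|H|$, $\mu_1(\W)$, $\mu_1(\tau)$ and $\delta(\tau)$ are constant on each stratum. Let $\sigma\in\Sigma(k)$ be general.

(1) \emph{The section $\sigma$ has no zeros over $\D_1\cup\D_2$.} Since $\tP\to\cP$ is finite, the bounds \eqref{dims} hold for the inverse images. These are disjoint from $\Z$. So the values of the sections in $\Sigma$ at such a point include the values of all local sections of $\pi_*\W$ pulled back from $P$. Vanishing is therefore a condition of codimension at least $t$. Over $\D_2$ it has codimension at least $\dim\W_u^K$, by Lemma \ref{sections}. Now use \eqref{dims}.

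(2) \emph{Each zero $x\in\widetilde\N$ has $\dim x<\delta(\tau_x)$.} By induction and \eqref{sub}, a stratum in $\widetilde\N$ has dimension less than $\delta(\tau+\W)\leq\delta(\tau)+\mu_1(\W)$. Vanishing imposes $\mu_1(\W)$ conditions.

(3) \emph{If $x\notin\widetilde\N$ is a zero at which $d\sigma_x$ is not surjective, then $x\notin\Z$ and $\dim x<\delta(\tau_x)$.} For representations $T$ and $W$ of $H$, the nonsurjective maps have codimension at least $1+\min_\rho\mu_\rho(T-W)$ in $\operatorname{Hom}_H(T,W)$. At a point of $\Z_k$ this gives codimension at least $1+2e-e>\dim\Z_k$. A stratum outside $\Z\cup\widetilde\N$ has dimension at most $\mu_1(\tau)+\mu_1(\W)$, and there the condition has codimension at least $\mu_1(\W)+1+\min_\rho\mu_\rho(\tau)$. The difference is $\delta(\tau)-1$.

(4) \emph{The zero locus of $\sigma$ is quasi-finite over $\U_k$.} A point over $u$ with stabilizer $H$ maps into $\proj(\V_u^H)$, which has dimension $\dim\W_u^H$. The stabilizer of $u$ has only finitely many tame subgroups. Hence the fibers of a stratum over $U_k$ have dimension at most the value of $\mu_1(\W)$ on that stratum.

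Let $S_1,\dots,S_a\subset\widetilde P_k$ be the images of strata outside $\Z$, and let $w_i$ be the value of $\mu_1(\W)$ on $S_i$. Then $S_1\times_U\dots\times_US_a$ has dimension at most $\dim U_k+\sum w_i$. Vanishing at a tuple of distinct points imposes $\sum w_i$ conditions. So the $a$-tuples of distinct zeros outside $\Z$ which lie in a common fiber form a set of dimension at most $\dim U_k<a$. A fiber of positive dimension would give a set of dimension at least $a$, since $\Z$ meets it in at most one point.

\emph{Step 4: conclusion.} Lift $\sigma$ to a section of $\mathcal{I}\W$ over $R$, and let $\U''\subset\tP$ be its zero locus. It contains $\Z$, and it is proper and representable over $\U$. Let $\U''\to\U'\to\U$ be the Stein factorization. By (4), the first arrow is an isomorphism over a neighborhood of $\U_k$.

Property (i) follows from (1). Let $\N$ be the set of zeros of $\sigma$ which lie in $\widetilde\N$, or at which $d\sigma$ is not surjective. By (2) and (3), it is disjoint from $\Z$ and satisfies (iii). At the remaining zeros the Jacobian criterion shows that $\U'$ is smooth over $R$, with tangent representation $T_x-\W_x=\tau_x$.
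\end{proof}

\subsection{Hypersurface sections}
Now let $k$ be arbitrary. We need the following form of Bertini's theorem. Let $S\subset\proj^l_k$ be smooth, connected and locally closed, and let $Z_k\subset\proj^l_k$ be a closed subscheme. Assume that $Z_k\cap S$ is empty, or that its tangent spaces have dimension at most $e$ and $\dim S>2e$. Consider the forms $f$ vanishing on $Z_k$, and call $f$ \emph{transverse} to $S$ if $f|_S$ and its differential have no common zero.

If $k$ is infinite, a general such form of large degree is transverse to $S$ (\cite{KA}, Theorem 7). If $k$ is finite, the transverse forms have positive density, equal to the product of the local probabilities over the closed points of $S$ (\cite{Gu}, Theorem 1.1, extending \cite{Po}; see also \cite{Wu}).

In both cases we may treat finitely many disjoint subschemes $S$ at once. We may also require $f$ to be nonzero at finitely many other closed points outside $Z_k$. For finite $k$ the reason is as follows. By the product formula, the conditions at points of large degree discard a set of arbitrarily small density. The conditions at the finitely many remaining points are independent once $\deg f$ is large.

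\begin{lemma}\label{cut}
Let $\U$ be a smooth tame quasi-projective stack containing $\Z$ as a closed substack, and suppose that $U$ is open in a projective $R$-scheme $Q$. Let $c\geq0$ be an integer such that $\dim(Q_k\setminus U_k)<c$ and $\mu_1(T_{\U,z})\geq c+2e$ for all geometric points $z$ of $\Z_k$. Then $\Z$ lies in a closed substack of $\U$ which is smooth and projective over $R$.
\end{lemma}
\begin{proof}
We use induction on $c$. If $c=0$, then $U=Q$, because $Q$ is proper over a local ring.

Let $c>0$ and embed $Q$ in $\proj^l_R$. Decompose $U_k$ according to the order of the stabilizer. In a chart $[Y/H]$ at a point $x$ with stabilizer $H$, the piece through $x$ is $Y^H\subset Y/H$. So the pieces are smooth, with tangent spaces $T_{\U,x}^H$. Their intersections with $Z_k$ have tangent spaces $(T_x\Z_k)^H$. A connected component of a piece which meets $Z_k$ has dimension at least $c+2e>2e$.

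Choose a form of large degree which vanishes on $Z_k$, is transverse to all the pieces, and is nonzero at some point of each irreducible component of $Q_k\setminus U_k$. Lift it to a form $f$ over $R$ vanishing on $Z$. The zero locus of $f$ in $\U$ is smooth over $R$ along its special fiber. Its smooth locus therefore contains $\Z$, which is proper. Apply the induction hypothesis to this smooth locus, the scheme $Q\cap\{f=0\}$, and $c-1$.
\end{proof}

\subsection{Removing new stabilizers}
Call a finite group \emph{new} if it is not isomorphic to a subgroup of a stabilizer of $\Z$. A group containing a new group is new.

\begin{proposition}\label{new}
Let $\Y$ be a smooth tame projective stack containing $\Z$ as a closed substack. There are a smooth tame projective stack $\Y'$ with no new stabilizers, a representable morphism $\Y'\to\Y$, and a closed immersion $\Z\to\Y'$ over $\Y$.
\end{proposition}
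\begin{proof}
Let $N$ be the largest order of a new stabilizer of $\Y$. It is enough to lower $N$. The points with a new stabilizer of order $N$ form a closed set disjoint from $\Z$. In a chart $[Y/H]$ at one of them, this set is $[Y^H/H]$. It is thus a closed substack smooth over $R$.

Following \cite{Ki}, we blow it up. The result $\widetilde\Y$ is smooth and projective, and contains $\Z$. Let $\sL$ be the line bundle of the exceptional divisor. It is trivial on $\Z$. A point of $\widetilde\Y$ with a new stabilizer $H$ of order $N$ is an $H$-stable line in the normal space of $Y^H$. This space has no nonzero invariants, so $H$ acts nontrivially on the fiber of $\sL$.

Let $\cP=\proj(\sL^{\oplus a}\oplus\sO^{\oplus a})$ over $\widetilde\Y$, and let $\U$ be the complement of $\proj(\sL^{\oplus a})\cup\proj(\sO^{\oplus a})$. The stabilizers of $\U$ act trivially on $\sL$, so the new ones have order less than $N$. A trivialization of $\sL|_\Z$ embeds $\Z$ in $\U$. We have
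\[
\dim(P_k\setminus U_k)<\dim\widetilde Y_k+a,\qquad\mu_1(T_{\U,z})\geq2a-1.
\]
For $a$ large, Lemma \ref{cut} gives a smooth projective substack of $\U$ containing $\Z$.
\end{proof}

\subsection{Conclusion of the proof of \ref{general}}
By Proposition \ref{new}, it suffices to embed $\Z$ in some smooth tame projective stack.

Suppose first that $k$ is infinite. Take $\U$, $Q^\circ\subset Q$ and $c$ from Proposition \ref{git}. If $p>0$, take $\U'$ and $\N$ from Proposition \ref{cover}. If $p=0$, put $\U'=\U$ and $\N=\emptyset$. Proposition \ref{git}(ii) gives $\dim\N<c$.

The finite morphism $U'\to Q^\circ$ is the restriction of a finite morphism $Q'\to Q$, and $\dim(Q'_k\setminus U'_k)<c$. The open substack of $\U'$ which is smooth and tame contains $\U'_k\setminus\N$, and hence contains $\Z$. Its tangent representations along $\Z_k$ are those of $\U$. By Proposition \ref{git}(iii), Lemma \ref{cut} applies to this open substack and $Q'$, and gives the required embedding.

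Now suppose that $k$ is finite. There is a noetherian local $R$-algebra with infinite residue field which is an increasing union of finite \'etale local $R$-algebras (\cite{EGA}, $0_{\mathrm{III}}$, 10.3.1 and its proof). Apply the first case over it and descend to a finite stage $R_1$. We obtain a closed immersion $\Z_{R_1}\to\Y_1$, with $\Y_1$ smooth, tame and projective over $R_1$.

Let $\Y_2$ be the Weil restriction of $\Y_1$ to $R$. After a finite \'etale base change it is a product of pullbacks of $\Y_1$. So it is smooth, tame and proper. It is projective, because along this base change we can push forward a faithful vector bundle and take the norm of an ample line bundle. The induced morphism $\Z\to\Y_2$ is proper, representable and quasi-finite. Lemma \ref{finite} embeds $\Z$ in a projective bundle over $\Y_2$. \qed

\section{Proof of \ref{main}, \ref{extend} and \ref{base}}\label{maps}

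\subsection{}
We first check the numerical criterion in Theorem \ref{main}.

\begin{lemma}\label{tame}
If $p=0$ or $p>\max(d,2g+1)$, then $\K_{g,n}(\X,d)$ is tame.
\end{lemma}
\begin{proof}
Let $f:\C\to\X$ be a twisted stable map over an algebraically closed field $\Omega$ of characteristic $p>0$. Let $\bar f:C\to X$ be the coarse map.

Fewer than $p$ components of $C$ are not contracted by $\bar f$, and each has degree less than $p$ over its image. In particular $\bar f$ is separable on them. With stability, this shows that $\operatorname{Aut}(\bar f)$ is \'etale.

An element of order $p$ in $\operatorname{Aut}(\bar f)$ must be the identity on these components. It therefore acts nontrivially on a connected component of the contracted part. With its markings and attaching points, this is a stable pointed curve of genus $g'\leq g$. If $g'=0$ it has no automorphisms. If $g'=1$ the order of its automorphism group divides $24$, while $p>3$. If $g'\geq2$, the group embeds in that of the unpointed stabilization, which acts faithfully on $\operatorname{Pic}^0$ (\cite{DM}, Theorem 1.13). So it acts faithfully on an $\ell$-adic Tate module of rank at most $2g$. Taking for $\ell$ a prime which is a primitive root modulo $p$ gives $p-1\leq2g$, a contradiction. Hence $\operatorname{Aut}(\bar f)$ is tame.

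Suppose that the kernel of $\operatorname{Aut}(f)\to\operatorname{Aut}(\bar f)$ is wild. Then it contains a subgroup scheme $A$ of order $p$. The morphism $h:\C\to C\times\X$ is finite, and $A$ acts faithfully on the algebra $h_*\sO_\C$. Let $C^\circ\subset\C$ be the complement of the nodes and markings. Over $C^\circ$ the action is given by a homomorphism from $A$ to the pullback of the inertia of $\X$. This homomorphism is trivial, since $\X$ is tame. As $\C$ is reduced and $C^\circ$ is dense, $A$ acts trivially on $h_*\sO_\C$, a contradiction.
\end{proof}

\subsection{Proof of \ref{main}}
The stack $\K$ is proper with finite diagonal and projective coarse moduli space (\cite{AV}, Theorem 1.4.1). It is a quotient stack (\cite{AGOT}, Corollary 1.0.3; \cite{OW}, Theorem 8.2). So it is projective, and Theorem \ref{general} gives $\Y$. Let $F$ be the frame bundle of a faithful vector bundle of constant rank on $\Y$. It is smooth over $R$, and it is quasi-projective by \ref{conv}(b). \qed

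\subsection{Proof of \ref{extend}}
We may treat the connected components of $\K$ separately, so the given bundles have constant rank. Let $\K\to\mathcal{T}_i$ be the given morphisms, and take $\Y$ from Theorem \ref{main}. The morphism $\K\to\Y\times\prod_i\mathcal{T}_i$ is finite. By Lemma \ref{finite}, $\K$ embeds in a projective bundle $\Y_1$ over this product. Each given bundle is a quotient of a vector bundle on $\Y_1$. So $\K$ lifts to a product of Grassmann bundles over $\Y_1$, whose universal quotients extend the given bundles. Apply Proposition \ref{new} to this product. \qed

\subsection{Proof of \ref{base}}
Apply the theorems over the local ring at a point of the base, and spread the closed immersion out to a neighborhood. After shrinking, the ambient stack is smooth, tame and projective. The points whose stabilizer is new, with respect to the stack over the local ring, form a closed subset. Its image in the base is closed and misses the given point, so we may remove it. \qed

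\section{Remarks on the hypotheses}\label{hyp}

\begin{remark}\label{insep}
Let $p>0$ and $\X=\proj^1$. The Frobenius morphism is a point of $\K_{0,0}(\proj^1,p)$ whose stabilizer is the Frobenius kernel of $PGL_2$; compare \cite{AO}. So this stack has no immersion into a Deligne-Mumford stack. In particular, the Deligne-Mumford property in (\cite{AGOT}, Theorem 1.0.2) also requires a condition on the characteristic.
\end{remark}

\begin{remark}
Passing to subgroups cannot be avoided in Theorem \ref{general}. Let $p\neq2$ and $\Z=[\Spec(k[x]/(x^2))/\{\pm1\}]$. Its only stabilizer is $\{\pm1\}$, which acts nontrivially on the tangent space. Every smooth stack containing $\Z$ therefore has points with trivial stabilizer.
\end{remark}

\begin{remark}
One has to localize in Corollary \ref{base}. View the classifying stack of $\ZZ/2$ over $\mathbb{F}_3$ as a stack over $\ZZ$, and suppose that it lies in a smooth proper tame stack over $\ZZ$. The fixed locus of the involution is smooth over $\ZZ$ near the given point. So some point of characteristic $0$ has a stabilizer of even order. By properness it specializes to a point of characteristic $2$, which cannot be tame.
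\end{remark}

\begin{remark}
For $d<p\leq2g+1$, the proof of Lemma \ref{tame} shows that $\K_{g,n}(\X,d)$ is Deligne-Mumford, but it may have wild points. We do not know whether it then embeds in a smooth proper Deligne-Mumford stack. Our method does not reach this case, because Proposition \ref{cover} removes every wild point.
\end{remark}

\end{document}
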